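\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem*{crl*}{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\om}{\omega}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\smm}{\mathfrak{s}_{mm}}

\title{Isolating ultrafilters and ideal independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of infinite subsets of $\om$ is ideal independent if none of its members is almost covered by finitely many others, and $\smm$ is the least size of an infinite maximal such family.

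We give a simpler proof of the theorem of Cancino-Manr\'iquez, Fischer and Switzer that $\mathfrak{u}\leq\smm$. The idea is to fix, for each member of the family, an ultrafilter containing that member and no other. The same idea shortens the proofs of their results on the spectrum of $\smm$ and on forcing indestructible families. It also shows that $\mathfrak{d}=\mathfrak{u}=\aleph_1$ implies $\smm=\aleph_1$, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

A family $\I\subseteq[\om]^\om$ is \emph{ideal independent} if $A\setminus\bigcup F$ is infinite whenever $A\in\I$ and $F\subseteq\I\setminus\{A\}$ is finite. Every almost disjoint family has this property, and by Zorn's lemma every ideal independent family extends to a maximal one. The least cardinality of an infinite maximal ideal independent family is denoted $\smm$. (Finite families have to be excluded, since a partition of $\om$ into finitely many infinite sets is maximal.)

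This cardinal was studied for Boolean algebras by Monk \cite{Monk}. Cancino, Guzm\'an and Miller \cite{CGM} proved that $\max\{\mathfrak{d},\mathfrak{r}\}\leq\smm$ and asked whether the reaping number $\mathfrak{r}$ can be replaced by the ultrafilter number $\mathfrak{u}$. The positive answer is the main theorem of Cancino-Manr\'iquez, Fischer and Switzer \cite{CFS}. Our main purpose is to simplify its proof, see Theorem \ref{main}:

\begin{thm*}
$\mathfrak{u}\leq\smm$.
\end{thm*}

As observed in \cite{CFS}, this theorem and the consistency of $\mathfrak{i}<\mathfrak{u}$ \cite{Shelah} and of $\smm<\mathfrak{i}$ \cite{CGM} give:

\begin{crl*}
Both $\mathfrak{i}<\smm$ and $\smm<\mathfrak{i}$ are consistent.
\end{crl*}

The only earlier proof of the theorem that we know is that of \cite{CFS}, which is repeated in \cite{BCFS}. It covers $\om$ by countably many members of a maximal family, cuts the $n$-th of them into $2^n$ pieces positive for an associated filter, and forms a union of pieces along each branch of $2^{<\om}$. Maximality supplies a witness for each branch. One argument shows that these witnesses lie outside the countable subfamily, and another derives a contradiction from two branches with the same witness.

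We instead fix in advance, for each member $A$, an ultrafilter $\U_A$ which contains $A$ and no other member. Adding a set that lies in none of the $\U_A$ cannot make an old member redundant. Such a set is found by noting that an ultrafilter contains at most one of a collection of sets whose pairwise intersections it omits. One piece for each $n$ then suffices, and both the covering of $\om$ and the analysis of witnesses disappear.

From \cite{CFS} we keep the idea of making countably many members disjoint and forming continuum many unions of pieces. Indexing the unions by an almost disjoint family is the folklore way to show that completely separable MAD families have size $\mathfrak{c}$ (see \cite{Guzman} for a survey of these families). The correspondence between ideal independent families and discrete sets of ultrafilters is also standard, see the chapter on spread in \cite{MonkBook}.

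Section \ref{sec:u} contains the whole proof and does not depend on the later sections. In those we apply the ultrafilters $\U_A$ to the other two theorems stated in the introduction of \cite{CFS}. The first was obtained there under $\mathsf{GCH}$, by a two-step forcing that begins with a Cohen real. A single Mathias forcing turns out to be enough (see Lemma \ref{diag} and Theorem \ref{spectrum}):

\begin{thm*}
For every set $C$ of uncountable cardinals there is a ccc extension with a maximal ideal independent family of size $\lambda$ for each $\lambda\in C$.
\end{thm*}

The second provides, under $\CH$, a maximal ideal independent family that survives all proper, $\om^\om$-bounding, $p$-point preserving forcing. We write down such a family directly, from weaker hypotheses (see Theorem \ref{preserve}):

\begin{thm*}
Suppose that $\mathfrak{d}=\aleph_1$ and that $\U$ is an ultrafilter with a base of size $\aleph_1$. There is a maximal ideal independent family of size $\aleph_1$ which stays maximal in every $\om^\om$-bounding extension in which $\U$ generates an ultrafilter.
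\end{thm*}

In particular $\mathfrak{d}=\mathfrak{u}=\aleph_1$ implies $\smm=\aleph_1$, which answers \cite[Question 5.3]{CFS}. The last section records some consequences and a question.

\subsection{Preliminaries}
We write $A\subseteq^*B$ if $A\setminus B$ is finite. All ultrafilters are non-principal ultrafilters on $\om$. A \emph{base} for an ultrafilter $\U$ is a subfamily $\mathcal{B}\subseteq\U$ such that each member of $\U$ almost contains a member of $\mathcal{B}$. The least size of such a base is $\mathfrak{u}$, and $\aleph_1\leq\mathfrak{u}\leq\mathfrak{c}$. A family in $[\om]^\om$ is \emph{almost disjoint} if distinct members have finite intersection. The branches of $2^{<\om}$ give an almost disjoint family of size $\mathfrak{c}$.

The cardinal $\mathfrak{d}$ is the least size of a family $H\subseteq\om^\om$ such that every $g\in\om^\om$ is bounded everywhere by some $h\in H$. A forcing extension is \emph{$\om^\om$-bounding} if each of its functions in $\om^\om$ is bounded everywhere by one from the ground model. Eventual bounds give the same two notions. For further background see \cite{Blass}.

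\section{Isolating ultrafilters and the ultrafilter number}\label{sec:u}

The proof rests on the following notion.

\begin{dfn}
Let $\I\subseteq[\om]^\om$ and $A\in\I$. An ultrafilter $\U$ \emph{isolates} $A$ in $\I$ if $\U\cap\I=\{A\}$.
\end{dfn}

Equivalently, $\U$ contains all the sets $A\setminus\bigcup F$ with $F\subseteq\I\setminus\{A\}$ finite. So $A$ is isolated by some ultrafilter exactly when all these sets are infinite. In that case they generate, together with the cofinite sets, a proper filter, called the \emph{complemented filter} of $A$ in \cite{CFS}. A filter that is not an ultrafilter extends to at least two ultrafilters.

\begin{thm}\label{main}
$\mathfrak{u}\leq\smm$.
\end{thm}

\begin{proof}
Let $\I$ be an infinite ideal independent family with $|\I|<\mathfrak{u}$. We find a set that can be added to it. Each complemented filter has a base of size at most $|\I|$, so it is not an ultrafilter. Hence each $A\in\I$ is isolated by two different ultrafilters $\U_A$ and $\V_A$.

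Take distinct $A_0,A_1,\ldots\in\I$. Since $A_n\setminus\bigcup_{i<n}A_i\in\V_{A_n}$, we can pick
\[
D_n\subseteq A_n\setminus\bigcup_{i<n}A_i\qquad\text{with}\qquad D_n\in\V_{A_n}\setminus\U_{A_n}.
\]
The sets $D_n$ are pairwise disjoint. They lie in no $\U_A$, because $A_n\notin\U_A$ for $A\neq A_n$. Let $x$ range over an almost disjoint family of size $\mathfrak{c}$, and put $D(x)=\bigcup_{n\in x}D_n$. For $x\neq y$ the set $D(x)\cap D(y)$ is a finite union of $D_n$'s, so each $\U_A$ contains $D(x)$ for at most one $x$. As $|\I|<\mathfrak{c}$, some $D(x)$ lies in no $\U_A$.

For this $x$ we have $D(x)\notin\I$, and each $A\in\I$ is still isolated by $\U_A$ in $\I\cup\{D(x)\}$. Finally, given a finite $F\subseteq\I$, choose $n\in x$ with $A_n\notin F$. Then $D(x)\setminus\bigcup F$ belongs to $\V_{A_n}$, so it is infinite. Thus $\I\cup\{D(x)\}$ is ideal independent.
\end{proof}

After the first paragraph we used only $|\I|<\mathfrak{c}$ and a second isolating ultrafilter for each $A_n$. So the same lines prove:

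\begin{crl}
If $\I$ is a maximal ideal independent family of size less than $\mathfrak{c}$, then all but finitely many of its complemented filters are ultrafilters.
\end{crl}

This is stated in \cite{CFS} and in \cite[Proposition 3.8]{BCFS} as a by-product of the original proof. That proof needs $2^n$ disjoint positive sets for the $n$-th filter. They exist when $|\I|<\mathfrak{u}$, but an intersection of two ultrafilters does not even have three. The argument above covers such filters as well.

\section{Maximal Families of Prescribed Size}\label{sec:spec}

Let $\I$ be an infinite ideal independent family, and fix an isolating ultrafilter $\U_A$ for each $A\in\I$. Call a subset of $\om$ \emph{null} if it lies in no $\U_A$. The null sets form an ideal containing the finite sets. If $X\in\U_A$, then $A\setminus X$ lies neither in $\U_A$ nor in any $\U_B$ with $B\neq A$. Hence
\begin{equation}\label{dich}
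\text{for every }X\subseteq\om,\text{ either }X\text{ is null or }A\setminus X\text{ is null for some }A\in\I.
\end{equation}
To obtain maximality it is therefore enough to cover the null sets. We first do this generically, simplifying \cite[Lemma 3.1]{CFS}. Here $V$ is the ground model.

\begin{lemma}\label{diag}
There is a $\sigma$-centered poset $\mathbb{P}(\I)$ adding an infinite set $z\notin\I$ such that:
\begin{enumerate}
\item $\I\cup\{z\}$ is ideal independent;
\item for each $X\subseteq\om$ in $V$, either $X\subseteq^*z$ or $A\subseteq^*X\cup z$ for some $A\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions are pairs $(s,N)$ with $s\in2^{<\om}$ and $N$ null. Put $(t,M)\leq(s,N)$ if $t\supseteq s$, $M\supseteq N$, and $t(k)=1$ for all $k\in N$ with $|s|\leq k<|t|$. Finitely many conditions with the same $s$ have a common extension, so the poset is $\sigma$-centered. Let $z$ be the set whose characteristic function is the union of the first coordinates in the generic filter. Thus $\om\setminus z$ is a Mathias real for the filter $\bigcap_{A\in\I}\U_A$.

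For $X\subseteq\om$ in $V$, density gives three facts.
\begin{itemize}
\item[(a)] If $X$ is null, then $X\subseteq^*z$, since $X$ can be added to $N$.
\item[(b)] If $X$ is infinite, then so is $X\cap z$, since $s$ can be extended by ones.
\item[(c)] If $X$ is not null, then $X\setminus z$ is infinite, since $X\setminus N$ is infinite and a zero can be put at any sufficiently large point of it.
\end{itemize}
Let $F\subseteq\I$ be finite. For $A\in\I\setminus F$ the set $A\setminus\bigcup F$ lies in $\U_A$. By (b) it meets $z$ in an infinite set, and such an $A$ exists, so $z\not\subseteq^*\bigcup F$. By (c), $A\not\subseteq^*z\cup\bigcup F$. This proves (1) and $z\notin\I$. Item (2) follows from \eqref{dich} and (a).
\end{proof}

The iteration follows \cite{CFS}. We write ${\rm spec}(\smm)$ for the set of sizes of infinite maximal ideal independent families.

\begin{thm}\label{spectrum}
For every set $C$ of uncountable cardinals there is a ccc extension in which $C\subseteq{\rm spec}(\smm)$.
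\end{thm}

\begin{proof}
Add Cohen reals to make $\mathfrak{c}\geq\sup C$, and fix an almost disjoint family $\I_\lambda^0$ of size $\lambda$ for each $\lambda\in C$. Now iterate with finite support for $\om_1$ steps. At step $\alpha$ force with the finite support product of the posets $\mathbb{P}(\I^\alpha_\lambda)$, $\lambda\in C$, which is ccc because its factors are $\sigma$-centered. Obtain $\I^{\alpha+1}_\lambda$ by adding to $\I^\alpha_\lambda$ the generic set of the corresponding factor, and take unions at limits.

Each $\I_\lambda^{\om_1}$ is ideal independent and has size $\lambda$. Every subset of $\om$ in the final model appears before some step $\alpha<\om_1$. By Lemma \ref{diag}(2) at that step, it cannot be added to $\I_\lambda^{\om_1}$ as a new member.
\end{proof}

\section{Maximal Families Preserved by Forcing}

When $\mathfrak{d}=\mathfrak{u}=\aleph_1$, the null sets can be covered without forcing. We choose the isolating ultrafilters first and the family afterwards. As with the $\U$-encompassing families of \cite{CFS}, each set in a fixed ultrafilter $\U$ will belong to all but countably many of them. The device of enlarging the members of a family by null sets appears in \cite[Theorem 3.5]{BCFS}.

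\begin{thm}\label{preserve}
Suppose that $\mathfrak{d}=\aleph_1$ and that $\U$ is an ultrafilter with a base of size $\aleph_1$. There is a maximal ideal independent family of size $\aleph_1$ which stays maximal in every $\om^\om$-bounding extension in which $\U$ generates an ultrafilter.
\end{thm}

\begin{proof}
Fix $H\subseteq\om^\om$ witnessing $\mathfrak{d}=\aleph_1$. Closing a base under finite changes, fix $\{Y_\xi:\xi<\om_1\}\subseteq\U$ such that every member of $\U$ contains some $Y_\xi$. Recursively choose infinite sets $E_\alpha\notin\U$, $\alpha<\om_1$, with $E_\alpha\subseteq^*Y_\xi\setminus E_\xi$ for all $\xi<\alpha$. To do so, split a pseudo-intersection of these countably many members of $\U$ into two infinite parts, and keep a part that is not in $\U$. Let $e_\alpha:\om\to E_\alpha$ be a bijection and $\U_\alpha=\{X:e_\alpha^{-1}[X]\in\U\}$. Then $E_\beta\in\U_\alpha$ if and only if $\beta=\alpha$, and $Y_\xi\in\U_\alpha$ whenever $\xi<\alpha$.

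Enumerate each infinite $\delta<\om_1$ as $\{\delta_n:n\in\om\}$. For $\xi<\delta$ and $h\in H$ put
\[
N(\xi,\delta,h)=\om\setminus\Big(Y_\xi\cup\bigcup_{n\in\om}e_{\delta_n}\Big[\bigcap_{i\leq h(n)}Y_{\delta_i}\Big]\Big).
\]
This set lies in no $\U_\alpha$. Indeed, for $\alpha\geq\delta$ it misses $Y_\xi\in\U_\alpha$, and for $\alpha=\delta_n$ it misses the $n$-th term of the union, which is in $\U_\alpha$. List these sets as $\langle N_\alpha:\alpha<\om_1\rangle$, each at least twice, and let
\[
\I=\{E_\alpha\cup N_\alpha:\alpha<\om_1\}.
\]
Since $E_\beta\cup N_\beta\in\U_\alpha$ if and only if $\beta=\alpha$, the family $\I$ is ideal independent of size $\aleph_1$.

Now work in an extension as in the statement, possibly the trivial one. There $H$ is still dominating, and $\om_1$ is preserved because no ultrafilter has a countable base. Each $\U_\alpha$ generates an ultrafilter that isolates $E_\alpha\cup N_\alpha$. We use these ultrafilters to define null sets.

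\begin{claim}
Every null set $X$ is contained in some $N(\xi,\delta,h)$.
\end{claim}

\begin{proof}
No $Y_\xi$ is null, so $X$ contains no $Y_\xi$. As $\U$ generates an ultrafilter, $X$ is disjoint from some $Y_\xi$. For each $\alpha<\om_1$ there is also $f(\alpha)<\om_1$ with $X\cap e_\alpha[Y_{f(\alpha)}]=\emptyset$. Choose an infinite $\delta<\om_1$ above $\xi$ and closed under $f$. Write $f(\delta_n)=\delta_{g(n)}$ and take $h\in H$ with $g\leq h$. Then $\bigcap_{i\leq h(n)}Y_{\delta_i}\subseteq Y_{f(\delta_n)}$ for all $n$, so $X\subseteq N(\xi,\delta,h)$.
\end{proof}

Thus every null set is contained in two different members of $\I$. Let $X\in[\om]^\om\setminus\I$. By \eqref{dich}, either $X$ is contained in a member of $\I$, or $A\setminus X\subseteq B$ for some distinct $A,B\in\I$. In both cases $\I\cup\{X\}$ is not ideal independent.
\end{proof}

Taking for $\U$ a $p$-point, which exists under $\CH$, we recover the theorem of \cite{CFS}, with no need for properness.

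\begin{crl}
Under $\CH$, some maximal ideal independent family of size $\aleph_1$ stays maximal after any $\om^\om$-bounding, $p$-point preserving forcing.
\end{crl}

\begin{crl}\label{aleph1}
$\smm=\aleph_1$ if and only if $\mathfrak{d}=\mathfrak{u}=\aleph_1$.
\end{crl}

\begin{proof}
Combine Theorems \ref{main} and \ref{preserve} with the inequality $\mathfrak{d}\leq\smm$ of \cite{CGM}.
\end{proof}

\section{Conclusion and Open Questions}

By Corollary \ref{aleph1} and the lower bound $\max\{\mathfrak{d},\mathfrak{u}\}\leq\smm$, we have $\smm=\max\{\mathfrak{d},\mathfrak{u}\}$ whenever $\mathfrak{c}\leq\aleph_2$. This explains why the equality holds in the countable support models examined in \cite{CFS}.

The implication from $\mathfrak{d}=\mathfrak{u}=\aleph_1$ to $\smm=\aleph_1$ was posed in \cite{CFS} as an analogue of Roitman's problem. In a recent preprint, Pelayo-G\'omez \cite{PG} solves Roitman's problem itself: $\mathfrak{d}=\aleph_1$ implies $\mathfrak{a}=\aleph_1$, with a witness that survives all $\om^\om$-bounding forcing. His proof also uses a dominating function to handle a countable initial segment of the family. His result and $\mathfrak{d}\leq\smm$ show that a model of $\smm<\mathfrak{a}$, asked for in \cite{CFS}, must satisfy $\mathfrak{c}\geq\aleph_3$.

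Our choice of the sets $E_\alpha$ and $N(\xi,\delta,h)$ depends on initial segments of $\om_1$ being countable, so it does not settle the next case.

\begin{question}
Does $\mathfrak{d}=\mathfrak{u}=\aleph_2$ imply $\smm=\aleph_2$?
\end{question}

\end{document}
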